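\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
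\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tn}{\widetilde{\nu}}
\newcommand{\ol}{\overline}
\newcommand{\MHp}{\mathbf{\ol{M}}\mathcal{H}_\bullet(k)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Motivic cohomology with modulus at the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be smooth over a perfect field of characteristic $p$, and let $D$ be an effective divisor with strict normal crossing support. We identify the Binda--Saito motivic complex of $(X,D)$ with $p$-power coefficients with a truncated logarithmic syntomic complex twisted by $\cO(-D)$. The result holds in every weight and for each fixed $D$. It determines the cohomology sheaves modulo $p$, and the way in which the integral theory depends on the multiplicities of $D$. It also shows that the \'etale version of the theory with $p$-power coefficients is representable in the motivic homotopy category with modulus.
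\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Binda's motivic homotopy category with modulus \cite{Bi} is meant for cohomology theories that distinguish a divisor from its support. The basic theory of this kind is the motivic cohomology with modulus of Binda and Saito \cite{BS}. It is the hypercohomology of a complex $\Z(r)_{X|D}$ of algebraic cycles, attached to a smooth variety $X$ and an effective divisor $D$.

Only the edges of this complex have been computed. In weight one it is $\ker(\cO_X^\times\to\cO_D^\times)[-1]$ by \cite{BS}. R\"ulling and Saito \cite{RS} mapped its top cohomology sheaf to a relative Milnor $K$-sheaf, and computed the hypercohomology in degrees $\geq r+\dim X$. For additive higher Chow groups, the Milnor range was computed by R\"ulling \cite{Ru} and by Krishna and Park \cite{KP}. Iwasa and Kai \cite{IK} constructed Chern classes from relative $K$-theory.

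In characteristic $p$, Miyazaki \cite{Mi} proved that the multiplicities of $D$ become invisible after inverting $p$. The information carried by the multiplicities is therefore $p$-primary. For $D=0$ the complex modulo $p^s$ is described by the theorem of Geisser and Levine \cite{GL}:
\[\Z/p^s(r)_X\simeq W_s\Omega^r_{X,\log}[-r].\]
The purpose of this paper is to prove the corresponding theorem with modulus.

\subsection{}\label{intro:syn}
Assume that $E=D_{\rm red}$ is a strict normal crossing divisor. Let $\omega^\bullet=\Omega_X^\bullet(\log E)$, and let $W\omega^\bullet$ be the logarithmic de Rham--Witt complex of $(X,E)$. Its Nygaard filtration \cite{Ny} and its divided Frobenius are
\[\cN^rW\omega^j=\begin{cases}p^{r-1-j}VW\omega^j& j<r,\\ W\omega^j& j\geq r,\end{cases}
\qquad \varphi_r=p^{j-r}F\colon \cN^rW\omega^j\to W\omega^j.\]
If $f$ is a local equation of $D$, with Teichm\"uller lift $[f]$, we define the \textit{syntomic complex with modulus} by
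\begin{equation}\label{eq:syn}
\cS(r)_{X|D}=\hofib\bigl(\varphi_r-1\colon [f]\,\cN^rW\omega^{\leq r}\longrightarrow [f]\,W\omega^{\leq r}\bigr).
\end{equation}
It does not depend on the choice of $f$.

\begin{thm}[see Theorem \ref{thm:main}]\label{thm:intro1}
Let $\Lambda=\Z/p^s$ or $\Q_p/\Z_p$. For every $r\geq0$ there is a canonical isomorphism
\[\Z(r)_{X|D}\otimes\Lambda\ \simeq\ \tau_{\leq r}\bigl(\cS(r)_{X|D}\otimes\Lambda\bigr)\]
in the derived category of $X_{\rm Nis}$. On the \'etale site the truncation may be omitted.
\end{thm}

The twisted complex $[f]W\omega^\bullet$ appears in the work of Jannsen, Saito and Zhao \cite{JSZ} on wildly ramified class field theory; see also \cite{KM}. Syntomic complexes with modulus were introduced by Yamamoto \cite{Ya}, in mixed characteristic and for $r<p$. What Theorem \ref{thm:intro1} adds is the comparison with algebraic cycles.

One might have expected $\Z/p(r)_{X|D}[r]$ to be the sheaf
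\[\Omega^r_{X|D,\log}=\ker\bigl(C^{-1}-1\colon\omega^r(-D)\to\omega^r(-D)/d\,\omega^{r-1}(-D)\bigr)\]
of \cite{JSZ}. In positive weight this turns out to be true exactly when $D$ is reduced.

\begin{thm}[see Section \ref{sec:conseq}]\label{thm:intro2}
Put $\gamma^j=\omega^j(-\lceil D/p\rceil)/\omega^j(-D)$.
\begin{enumerate}
\item The sheaf $\cH^i(\Z/p(r)_{X|D})$ is $\gamma^{i-1}$ for $i<r$, is an extension of $\Omega^r_{X|D,\log}$ by $\gamma^{r-1}$ for $i=r$, and is zero for $i>r$.
\item Let $D\leq D'\leq pD$. The cone of the map of integral complexes $\Z(r)_{X|D'}\to\Z(r)_{X|D}$ is an iterated extension of the objects
\[\bigl(\omega^j(-D)/\omega^j(-D')\bigr)[-j-1],\qquad 0\leq j<r,\]
the $j$-th occurring $r-j$ times.
\item Let $X$ be proper over $k=\F_q$. The maps $\rho^i\colon H^i_{\rm Nis}(X,\Z(r)_{X|D})\to H^i_{\rm Nis}(X,\Z(r)_{X|E})$ have finite kernel and cokernel, almost all of them are bijective, and
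\[\prod_i\Bigl(\frac{|\ker\rho^i|}{|\coker\rho^i|}\Bigr)^{(-1)^i}=q^{\chi},\qquad
\chi=\sum_{j=0}^{r-1}(-1)^j(r-j)\,\chi\bigl(X,\omega^j(-E)/\omega^j(-D)\bigr).\]
\end{enumerate}
\end{thm}

For a curve and $r=1$, part (3) is the formula for the ratio of two ray class numbers. In general the exponent has the shape of the correcting factor in Milne's formula for zeta values \cite{Mil}. We also deduce that the cycle map of \cite{RS} is not injective on $\cH^2(\Z(2)_{X|D})$ when $D$ is not reduced (Corollary \ref{cor:torsion}), and that \'etale motivic cohomology with modulus and $p$-power coefficients is representable in Binda's category $\MHp$ (Theorem \ref{thm:rep}).

\subsection{}
We outline the proof. The modulus condition says that a cycle avoids a certain pro-open subscheme $T_n$ of $(X\setminus E)\times\square^n$, which we call the tube. In Section \ref{sec:tubes} we express $\Z(r)_{X|D}$ through the motivic cohomology of the tubes. This uses Bloch's moving by blow-ups \cite{Bl,Le2}. His maps do not respect the modulus, but they do so once they are confined to corners of the cube of size $f^N$.

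The tube is the complement of a divisor in a local ring with a toric singularity. We need it to behave like a regular local scheme, and we prove this in Section \ref{sec:toric}. The plan of that proof is Gubeladze's pyramidal descent \cite{Gu}, with a computation in the relative Picard group of $\P^1$ in place of Horrocks' theorem.

The tubes are only Zariski local in the direction of the cube. Their motivic and syntomic cohomology therefore differ by the cokernel of $C^{-1}-1$. In Section \ref{sec:AS} we show that this difference is invisible in the cubical complex. The argument builds on the rigidity theorem of Clausen, Mathew and Morrow \cite{CMM} and on the use of left Kan extensions by Elmanto and Morrow \cite{EM}. What remains is a computation with differential forms, done in Section \ref{sec:syn}.

We do not compute the part of $\Z(r)_{X|D}$ prime to $p$. We also leave open the case of divisors without normal crossings, and the analogue in mixed characteristic.

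\medskip
{\bf Notations and conventions.} The field $k$ is perfect of characteristic $p>0$. The scheme $X$ is smooth, separated and equidimensional over $k$, the divisors $D$ and $E$ are as in \ref{intro:syn}, and $U=X\setminus E$. We put $\square^n=\Spec k[t_1,\dots,t_n]$, with faces $t_i=0,1$. The complex of a cubical abelian group is taken modulo degenerate elements. We write $z^r(X|D,\bullet)\subset z^r(U,\bullet)$ for the cycle complex with modulus, so that $\Z(r)_{X|D}=z^r(-|D,2r-\bullet)$. Sheaves are Nisnevich sheaves unless stated otherwise. We put $\nu^r_{\Z/p^s}=W_s\Omega^r_{\log}$, write $\nu^r_{\Q_p/\Z_p}$ for their colimit, and set $\nu^r=\nu^r_{\Z/p}$. Cycle complexes and the cohomology of these sheaves are extended to filtered colimits of smooth algebras by continuity.

\section{Cycles with modulus and tubes}\label{sec:tubes}

In this section $X=\Spec A$ and $D$ is defined by $f\in A$. The constructions are independent of $f$ and functorial for \'etale maps.

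\subsection{Tubes}
For $I\subset\{1,\dots,n\}$ put $t_I=\prod_{i\in I}t_i$, and for $e\in\N^n$ put $|e|=\max_ie_i$. Let
\[R_n=A[ft_I: I\subset\{1,\dots,n\}]=\bigoplus_{e\in\N^n}f^{|e|}A\,t^e,\qquad
J_n=(ft_I)_I=fA\oplus\bigoplus_{e\neq0}f^{|e|}A\,t^e.\]
Then $R_n/J_n=A/f$ and $\Spec R_n[1/f]=U\times\square^n$. Moreover $R_{n+1}=R_n[J_nt_{n+1}]$ and $t_{n+1}J_n\subset J_{n+1}$.

\begin{df}
The \textit{tube} is $T_n=\Spec\bigl((1+J_n)^{-1}R_n[1/f]\bigr)\subset U\times\square^n$. A $U$-morphism $\phi\colon U\times\square^m\to U\times\square^n$ is \textit{small} if $\phi^*(ft_I)\in J_m$ for all $I$.
\end{df}

A small morphism maps $T_m$ to $T_n$. Faces, degeneracies, symmetries of the cube and the connections $(t,t')\mapsto tt'$ are small. The intersection of $T_n$ with a face of codimension one is $T_{n-1}$.

\begin{lem}\label{lem:modulus}
An integral closed subscheme $Z\subset U\times\square^n$ satisfies the modulus condition if and only if $Z\cap T_n=\emptyset$.
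\begin{proof}
The modulus condition is the inequality $D\leq\sum_i\{t_i=\infty\}$ on the normalized closure of $Z$ in $X\times(\P^1)^n$. Equivalently, $v(f)\leq\sum_i\max(0,-v(t_i))$ for each valuation $v$ of $k(Z)$ that is non-negative on $A$. It fails exactly when some such $v$ is positive on all the $ft_I$, that is, when the closure of $Z$ in $\Spec R_n$ meets the zero locus of $J_n$. This means that no element of $1+J_n$ vanishes on $Z$.
\end{proof}
\end{lem}

\subsection{A localization theorem}
Let $\cZ_n$ be the group of cycles of codimension $r$ on $T_n$ meeting all faces properly. Let $\cQ_n\subset\cZ_n$ be generated by the integral cycles whose closure in $U\times\square^n$ still meets all faces properly. Both are cubical groups with connections, and Lemma \ref{lem:modulus} gives $\cQ_\bullet=z^r(U,\bullet)/z^r(X|D,\bullet)$.

\begin{thm}\label{thm:loc}
The inclusion $\cQ_\bullet\to\cZ_\bullet$ is a quasi-isomorphism.
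\end{thm}

We use two statements about general position. The first is Tevelev's argument \cite{Te}, over a base. We write $\A_\sigma$ for the affine toric variety of a cone $\sigma$.

\begin{lem}\label{lem:trop}
Let $Y$ be an affine variety, $\T$ a split torus, and $Z\subset Y\times\T$ a closed subset of codimension $\geq r$. There is a complete fan such that, for every rational cone $\sigma$ contained in one of its cones, the closure $Z_\sigma$ of $Z$ in $Y\times\A_\sigma$ meets $Y\times O$ in codimension $\geq r$ for each orbit $O$.
\begin{proof}
Let $\ol Z$ be the closure of $Z$ in an equivariant projective compactification of $Y\times\T$. The equivariant map $\tau\mapsto\tau^{-1}\ol Z$ from $\T$ to the Hilbert scheme extends to some complete toric variety; take its fan. We obtain a flat family over $\A_\sigma$. Its intersection with $\A_\sigma\times Y\times\T$ is $\{(\tau,y,x):(y,x\tau)\in Z_\sigma\}$. The fibre over $\tau\in O$ has codimension $\geq r$, and it is the inverse image of $Z_\sigma\cap(Y\times O)$ under a flat surjection $Y\times\T\to Y\times O$.
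\end{proof}
\end{lem}

The second is a dimension count. An \textit{open face} is a face with its proper faces removed.

\begin{itemize}
\item[(GP)] Let $\phi_c\colon U\times\square^m\to Y$ be a family of morphisms, with $c$ in a dense open subset $\mathcal C$ of an affine space. Suppose that for each open face $F$ the scheme $\mathcal C\times U\times F$ maps flatly to one of the subvarieties $Y_\alpha\subset Y$. If a locally closed $Z\subset Y$ meets every $Y_\alpha$ in codimension $\geq r$, then for general $c$ the set $\phi_c^{-1}(Z)$ meets every face in codimension $\geq r$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
The homology of a cubical group with connections is represented by elements all of whose faces vanish \cite[\S1]{Le3}. So let $Z\in\cZ_n$ have all its faces in $\cQ_{n-1}$. We must show that $Z$ is a boundary in $\cZ_\bullet/\cQ_\bullet$. Let $\ol Z\subset U\times\square^n$ be the closure of its support. Choose $g\in1+J_n$ such that $\ol Z\cap\{g\neq0\}$ meets all faces properly. We will use a general rational point $c$ of an affine space. If $k$ is finite, we find one over two extensions of coprime degrees and conclude by push-forward.

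\textit{Step 1: subdivisions.} Let $\Sigma_0$ be the fan of coordinate orthants in $\R^n$. We label by $(I,\varepsilon)$, where $\varepsilon\in\{0,1\}^I$, the orthant spanned by the vectors $(-1)^{\varepsilon_i}e_i$, $i\in I$. Let $\Sigma$ be obtained from $\Sigma_0$ by successive barycentric star subdivisions of cones. A \textit{cell} is a cone $\sigma\in\Sigma$ of the same dimension as the smallest orthant $(I,\varepsilon)$ containing it.

To a cell we attach $n$ coordinates: $s_\rho$ for each primitive generator $\rho$ of $\sigma$, and $s_i$ for $i\notin I$. We order them by a fixed total order on the set of all rays and all indices. Define $\phi_\sigma\colon U\times\square^n\to U\times\square^n$ by
\[t_i=\varepsilon_i+a_{i,\varepsilon_i}\prod_\rho s_\rho^{|\rho_i|}\quad(i\in I),\qquad
t_i=s_i+(1-s_i)a_{i,0}+s_ia_{i,1}\quad(i\notin I).\]
Here $a_{i,\varepsilon}=f^Nc_{i,\varepsilon}$, with $c_{i,\varepsilon}\in k^\times$ general and $N$ large.

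If instead the $a_{i,0}>0>a_{i,1}$ are small real numbers, the same formulas give a tiling of $[0,1]^n$. Put $[\Sigma]=\sum_\sigma\pm\phi_\sigma$, with the signs of the Jacobians of this tiling. Each face $s_\rho=1$, $s_i=0$ or $s_i=1$ belongs to exactly two cells, with the same parametrization, and the two tiles lie on opposite sides of it. These faces cancel, so $\partial[\Sigma]$ is a sum of faces $s_\rho=0$. On such a face $t_i=\varepsilon_i$ whenever $\rho_i\neq0$.

\textit{Step 2: homotopies.} We claim that $[\Sigma]$ is homologous to the identity, modulo maps into proper faces of $\square^n$. Construct a fan $\Sigma'$ in $\R^{n+1}$ from the fan of orthants: each time a cone is subdivided in the construction of $\Sigma$, subdivide the corresponding cone of the star of $e_{n+1}$. The stars of $e_{n+1}$ and $-e_{n+1}$ in $\Sigma'$ then project to $\Sigma$ and $\Sigma_0$, and all other rays have non-zero projection. Let ${\rm pr}$ forget $t_{n+1}$. By Step 1, $\partial({\rm pr}\circ[\Sigma'])=\pm([\Sigma]-[\Sigma_0])$ modulo maps into proper faces.

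Choose the order so that $\pm e_i$ and $i$ precede $\pm e_j$ and $j$ for $i<j$. Then $[\Sigma_0]$ is a product of $n$ chains ${\rm Sd}_i$, each made of three segments. The square
\[H_i(s,s')=s+s'\bigl((1-s)a_{i,0}+sa_{i,1}\bigr)\]
has boundary $\pm({\rm Sd}_i-{\rm id})$. The chains ${\rm Sd}_1\times\dots\times{\rm Sd}_{i-1}\times H_i\times{\rm id}$ therefore connect $[\Sigma_0]$ to the identity, which proves the claim.

\textit{Step 3: the modulus.} Take $N$ at least as large as every exponent that occurs. For each map in Steps 1 and 2, the pull-back of $t_i$ is then an element of $J_m$ plus $0$, $1$ or a coordinate, and distinct $i$ use distinct coordinates. Hence all these maps are small.

\textit{Step 4: general position.} On an open face of the source, each $t_i$ is identically $0$ or $1$, or is a free coordinate, or is an affine function of $(c_{i,0},c_{i,1})$ with nowhere vanishing linear part. So (GP) applies, with the faces of $U\times\square^n$ as the $Y_\alpha$. Applied to $\ol Z\cap\{g\neq0\}$, it shows that the pull-backs of $Z$ along all our maps are defined and lie in $\cZ_\bullet$. Applied to the closures of the faces of the cycle $Z$, it shows that the pull-backs along the maps into proper faces lie in $\cQ_\bullet$. Thus $Z$ is homologous to $\sum\pm\phi_\sigma^*Z$ in $\cZ_\bullet/\cQ_\bullet$.

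It remains to choose $\Sigma$. For each orthant $(I,\varepsilon)$, apply Lemma \ref{lem:trop} to the trace of $\ol Z$ on $Y\times\T$, where $Y=U\times\square^{I^c}$ and $\T$ has coordinates $t_i-\varepsilon_i$, $i\in I$. Take $\Sigma$ to refine all the resulting subdivisions of orthants. This is possible because every subdivision of a regular fan is refined by an iterated barycentric star subdivision \cite{DP}.

The map $\phi_\sigma$ factors through $Y\times\A_\sigma$, and its component in $\A_\sigma$ is the translation by $(a_{i,\varepsilon_i})_{i\in I}\in\T(U)$. Hence (GP) applies to this factorization, with the subvarieties $Y\times O$. The inverse image of $Z_\sigma$ is therefore a closed subset of $U\times\square^n$ meeting all faces in codimension $\geq r$. It contains the support of $\phi_\sigma^*Z$, which has no component in a face. So $\phi_\sigma^*Z\in\cQ_n$.
\end{proof}

\subsection{Passing to logarithmic forms}
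Let $\cZ_{n,m}$ be the group of cycles of codimension $r$ on $T_n\times\square^m$ meeting all faces of $\square^{n+m}$ properly.

\begin{lem}\label{lem:edge}
The inclusion of $\cZ_\bullet=\cZ_{\bullet,0}$ in the total complex of $\cZ_{\bullet,\bullet}$ is a quasi-isomorphism.
\begin{proof}
Let $G$ be a cubical group with connections. The connections show that the degeneracies $G_{m+\bullet}\to G_{m+1+\bullet}$ are homotopy equivalences, and likewise on the other side. So both edges of the double complex $(G_{m+m'})$ are quasi-isomorphic to its total complex.

Restriction along $T_{n+m}\subset T_n\times\square^m$ is a map of triple complexes $\cZ_{n,m+m'}\to\cZ_{n+m,m'}$. It is the identity for $m=0$, so it is a quasi-isomorphism. The part $m'=0$ of the source is quasi-isomorphic to the whole source. Hence $\rho\colon\cZ_{n,m}\to\cZ_{n+m,0}$ is injective on total homology. The composite of $\rho$ with the inclusion in the statement is a quasi-isomorphism, and the lemma follows.
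\end{proof}
\end{lem}

On a smooth affine variety, the cycles in good position with respect to finitely many subvarieties compute the higher Chow groups \cite[Part I, II.3.5]{Le1}. So $\cZ_{n,\bullet}\simeq z^r(T_n,\bullet)$, and the theorem of Geisser and Levine gives
\[H_q(\cZ_{n,\bullet}\otimes\Lambda)=H^{r-q}(T_n,\nu^r_\Lambda).\]
This vanishes for $q>r$. For $q=r$ the isomorphism commutes with pull-backs, as one checks locally on symbols. Everything in this subsection also holds for $U\times\square^n$ in place of $T_n$, and $\nu^r_\Lambda(U\times\square^n)=\nu^r_\Lambda(U)$. By truncating in the second variable and using Theorem \ref{thm:loc}, we obtain the following.

\begin{cor}\label{cor:tubes}
There is a morphism in the derived category of presheaves
\[\hofib\bigl(\nu^r_\Lambda(U)\to\nu^r_\Lambda(T_\bullet)\bigr)[-r]\longrightarrow\Z(r)_{X|D}\otimes\Lambda.\]
It is a quasi-isomorphism on each stalk for which $U$ and all the $T_n$ have no higher cohomology with coefficients in $\nu^r_\Lambda$.
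\end{cor}

\section{Cohomology of tubes}\label{sec:toric}

\subsection{Toric local rings}
Let $G=H^i(-,\nu^r)$ with $i\geq1$. We use the following standard facts \cite{MVW,Ro}. The presheaf $G$ is homotopy invariant, has transfers, and vanishes on regular local schemes. For a smooth divisor $Z\subset Y$ there is an exact sequence
\begin{equation}\label{eq:gysin}
H^{i-1}(Y\setminus Z,\nu^r)\to H^{i-1}(Z,\nu^{r-1})\to H^i(Y,\nu^r)\to H^i(Y\setminus Z,\nu^r)\to H^i(Z,\nu^{r-1}).
\end{equation}

Let $L$ be a lattice, $K\subset L_\R$ a rational polyhedral cone of full dimension, and $P=K\cap L$. Let $B$ be an essentially smooth $k$-algebra. For a $B[P]$-algebra $S$ put $S^\circ=S\otimes_{B[P]}B[L]$.

\begin{thm}\label{thm:toric}
For every local ring $O$ of $B[P]$ we have $G(O^\circ)=0$.
\end{thm}

We argue by induction on the rank of $L/P^\times$, for all $i$, $r$ and $B$ at once. In rank zero $O^\circ$ is regular and local. If some non-unit of $P$ is invertible in $O$, we invert it and the rank drops. After absorbing $P^\times$ into $B$, we may thus assume that $K$ is sharp, that $B$ is local, and that $O=O(K)$ is the localization at $\fm=\fm_B+\fa$. Here $\fa$ is generated by $P\setminus0$. The induction hypothesis is in force until the end of \ref{sec:cuts}.

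\subsection{A continuity lemma}
The first half of the next proof is a form of Quillen's patching argument \cite{Qu}.

\begin{lem}\label{lem:cont}
Let $\beta\in G\bigl((O[s_1,\dots,s_m]_{(\fm,s)})^\circ\bigr)$. There is an $N$ such that $\beta(a)=\beta(0)$ in $G(O^\circ)$ for every tuple $a$ with entries in $\fa^N$.
\begin{proof}
The class $\beta$ is defined on $S^\circ$, where $S=O[s][1/g]$ and $g\notin(\fm,s)$. Put $\delta(y)=\beta(s+y)-\beta(s)$, for new variables $y_1,\dots,y_m$. Let $\fq$ be a prime of $S$ not containing $\fa$. By induction $\delta$ vanishes after inverting some $h\in S[y]$ with $c=h(0)\notin\fq$.

The polynomial $c^{-1}h(c^2y)\,g(s+c^2y)$ lies in $S[y]$ and is congruent to the unit $g(s)$ modulo $c\cdot(y)$. Its non-vanishing locus $V\subset\A^m_{S^\circ}$ therefore contains $\{c=0\}$ and $\{y=0\}$. The class $\delta(c^2y)\in G(V)$ vanishes away from $\{c=0\}$, so it comes from
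\[H^i_{\{c=0\}}(V,\nu^r)=H^i_{\{c=0\}}(\A^m_{S^\circ},\nu^r)=H^i_{\{c=0\}}(S^\circ,\nu^r).\]
It is thus pulled back from $S^\circ$. It vanishes at $y=0$, so it is zero.

Varying $\fq$, we find $c_1,\dots,c_l\in S$ generating an ideal that contains some $\fa^{N-1}$, such that
\[\beta(b+c_j(b)y)=\beta(b)\quad\text{for all tuples $b,y$ with entries in $\fm$.}\]
Let $a$ have entries in $\fa^N$. Put $I_j=(c_j(a),\dots,c_l(a))$ and $I_{l+1}=0$. Then $b_1=0$ is congruent to $a$ modulo $\fm I_1$. Suppose $b_j\equiv a$ modulo $\fm I_j$. Nakayama's lemma gives $I_j=(c_j(b_j))+I_{j+1}$. So we can choose $y$, with entries in $\fm$, such that $b_{j+1}=b_j+c_j(b_j)y\equiv a$ modulo $\fm I_{j+1}$. We end with $b_{l+1}=a$.
\end{proof}
\end{lem}

\subsection{Cutting cones}\label{sec:cuts}
Let $G(K)$ be the colimit of the groups $G(O(K)^\circ)$ as the lattice runs through those between $L$ and $L_{(p)}=L\otimes\Z_{(p)}$. The transition maps come from finite flat covers of degree prime to $p$, so they are injective. It suffices to prove that $G(K)=0$. Note that $G(K)$ is covariant for inclusions of sharp cones of full dimension.

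\begin{df}
A \textit{cut} of a sharp cone $K$ consists of a simplicial face $\Theta$, a generator $v\in L_{(p)}$ of one of its rays, and a form $\lambda\in L_{(p)}^\vee$. We require that $\lambda(v)=1$, that $\lambda$ vanishes on the other rays of $\Theta$, and that $\lambda$ is negative on the rays of $K$ outside $\Theta$. We write $K_+$, $K_0$, $K_-$ for the parts of $K$ where $\lambda\geq0$, $\lambda=0$, $\lambda\leq0$. The \textit{result} of the cut is $K_-$.
\end{df}

For $m\in K$ we have $m-\lambda(m)v\in K_0$. In particular $K_+=K_0+\R_{\geq0}v$. The lattices of the form $L_0\oplus\Z v'$, with $L_0\subset\ker\lambda$ and $v'$ a multiple of $v$, are cofinal, and for them the monoid of $K_+$ is $P_0\times\N$. So \eqref{eq:gysin} and the induction hypothesis give
\begin{equation}\label{eq:pyramid}
G(K_+)=0.
\end{equation}

\begin{prop}\label{prop:cut}
If $K$ has full dimension and $\Theta\neq K$, then $G(K_-)\to G(K)$ is surjective.
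\begin{proof}
Let $\alpha\in G(K)$. After changing the lattice and rescaling $v$ and $\lambda$, we may assume that $L=L_0\oplus\Z v$ and $\alpha\in G(O^\circ)$. Put $O_0=O(K_0)$ and $O_\pm=O(K_\pm)$, with monomial ideals $\fa_0$ and $\fa_\pm$. Let $z$ be the monomial $v$. The class $\alpha$ is defined after inverting some $g=\sum_jg_jz^j\in B[P]\setminus\fm$. Here $g_j\in O_0$, the coefficient $g_0$ is a unit, and $g_j\in\fa_0$ for $j<0$.

Choose $e$ larger than all the $|j|$ that occur. Let $Y\subset\P^1_{O_0}$ be the divisor of degree $2e$ defined by $z^eg$. It is finite over $O_0$ and contains $0$ and $\infty$. We regard $\alpha$ as a class on the curve $V=(\P^1\setminus Y)\times_{O_0}O_0^\circ$.

For an essentially smooth $O_0^\circ$-algebra $S$, the group of cycles on $V_S$ that are finite and surjective over $S$, modulo homotopy, is ${\rm Pic}(\P^1_S,(Y_S)_{\rm red})$ \cite[Theorem 7.16]{MVW}. Evaluating $\alpha$ on such cycles gives a homomorphism
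\[\langle-\rangle\colon\cO((Y_S)_{\rm red})^\times\to G(S),\]
natural in $S$. It satisfies $\langle h|_Y\rangle=\Div(h)^*\alpha$ for a rational function $h$ that is invertible along $Y$.

From now on $z$ denotes the coordinate on $\P^1$, and $a$ denotes the monomial $v$ in $O^\circ$ or $O_\pm^\circ$. For large $n$ consider
\[h=\frac{(z-a)(z^{2n-1}-a)}{(z^n-a)^2}
=\frac{(1-z/a)(1-z^{2n-1}/a)}{(1-z^n/a)^2}
=\frac{(1-a/z)(1-a/z^{2n-1})}{(1-a/z^n)^2}.\]
Let $\cE$ be the integral closure of $O$ in $\cO((Y_{O^\circ})_{\rm red})$, a finite $O$-algebra. Define $\cE_\pm$ in the same way. A superscript ${\rm hs}$ denotes henselization along the monomial ideal; it commutes with integral closure.

Modulo $\fa_0$ we have $z^eg=z^e(g_0+g_1z+\cdots)$. So over $O_0^{\rm hs}$ we can write $Y=Y_{\rm in}\sqcup Y_{\rm out}$, where $z$ lies in the Jacobson radical of $\cO(Y_{\rm in})$ and $1/z$ is regular on $Y_{\rm out}$. On the outer factor of $\cE_+^{\rm hs}$, the element $a/z$ is then in the radical.

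On the inner factor of $\cE_-^{\rm hs}$, the element $z/a$ is in the radical. It suffices to check that $|z|<|a|$ for each valuation, on the function field of a component, that dominates $O_-^{\rm hs}$. We know that $|z|<1$. If $|z|\geq|a|$, then $|g_jz^j|\leq|g_ja^j|<1$ for $j<0$ and $|g_jz^j|<1$ for $j>0$. This contradicts $g(z)=0$.

It follows that $h_-=(h,1)$ is a unit of $\cE_-^{\rm hs}$ and that $h_+=(1,h)$ is a unit of $\cE_+^{\rm hs}$. By faithful flatness, the divisors $\{z^j=a\}$ avoid $Y_{O^\circ}$, and $h=h_+h_-$ is a unit of $\cE$. Choose $u_\pm\in\cE_\pm^\times$ congruent to $h_\pm$ modulo $\fa_\pm^N$. Then
\[u=h/(u_+u_-)\in1+\fa^N\cE.\]
Let $\epsilon_1,\dots,\epsilon_m$ generate the $O$-module $\cE$. Lemma \ref{lem:cont}, applied to $\beta=\langle1+\sum s_j\epsilon_j\rangle$, shows that $\langle u\rangle=0$ for large $N$. Writing $\alpha_j=\{z^j=a\}^*\alpha$, so that $\alpha_1=\alpha$, we obtain
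\[\alpha+\alpha_{2n-1}-2\alpha_n=\langle u_+\rangle+\langle u_-\rangle.\]
The class $\langle u_-\rangle$ comes from $G(K_-)$, and $\langle u_+\rangle=0$ by \eqref{eq:pyramid}.

It remains to see that $\alpha_j=0$ for large $j$. Let $\mu\in L^\vee$ be non-negative on $K$ and vanish there exactly on $\Theta$. For small positive $\eta\in\Z_{(p)}$, the form $\lambda'=\lambda+\eta\mu$ defines another cut, with positive part $K'_+$. Let $\psi_j$ be the linear map that fixes $L_0$ and sends $v$ to $v/j$. It maps $K$ into $K$, and
\[\lambda'(\psi_jm)=\lambda(m)/j+\eta\mu(m).\]
Hence $\psi_j(K)\subset K'_+$ for large $j$. Then $g(a^{1/j})$ is a unit in the local ring of $K'_+$ for the lattice $L_0\oplus\frac1j\Z v$. So the finite cycle $\{z^j=a\}$ already lies in $V$ over $O(K'_+)^\circ$. Thus $\alpha_j$ comes from $G(K'_+)$, which is zero by \eqref{eq:pyramid}.
\end{proof}
\end{prop}

The next lemma is a variant of Gubeladze's lemma on admissible sequences \cite{Gu}.

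\begin{lem}\label{lem:comb}
For every sharp rational cone $K$, of any dimension, there is a sequence of rational subcones $K=K^0,K^1,\dots,K^l=0$ in which each $K^{j+1}$ either contains $K^j$ or is the result of a cut of $K^j$.
\begin{proof}
If $K$ is spanned by part of a basis of $L_{(p)}$, we cut off its rays one at a time. This covers the case $\dim K\leq1$, and we continue by induction on $\dim K$.

Let $F$ be a facet of $K$, defined by a form $\mu\in L^\vee$ that is non-negative on $K$, and let $K'\subset K$ be a subcone. A sequence for $K'\cap F$ lifts to a sequence of subcones of $K'$ starting at $K'$. An enlargement is lifted by adding the new cone, and a cut $\lambda$ is lifted to $\lambda-c\mu$ for a large integer $c$. The last term meets $F$ only in $0$. Treating the facets in turn, we pass from $K$ to a cone $K''$ such that $K''\setminus0$ lies in the relative interior of $K$.

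Choose a basis of $L_{(p)}\cap\R K$ inside $K$, by adding a large multiple of $p$ times an interior lattice vector to any basis. Let $\Delta$ be the cone it spans and $x$ the sum of its members. Let $\ell\in L^\vee$ be positive on $K\setminus0$, and put $\theta(m)=m+\eta\ell(m)x$ for a small positive $\eta\in p\Z_{(p)}$. Then $\theta$ is an automorphism of $L_{(p)}$ and $K''\subset\theta K\subset K$. We can therefore pass from $K$ to $\theta K$, and hence to $\theta^nK$ for every $n$. For large $n$ this cone lies in $\Delta$. We enlarge it to $\Delta$ and finish as in the first case.
\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Take a sequence as in Lemma \ref{lem:comb}, and let $K^{j+1}$ be its first term that is not of full dimension. By Proposition \ref{prop:cut}, the map $G(K^j)\to G(K)$ is surjective. The step from $K^j$ to $K^{j+1}$ is a cut with $\Theta=K^j=K^j_+$. So $G(K^j)=0$ by \eqref{eq:pyramid}.
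\end{proof}

\subsection{Tubes over a henselian base}\label{sec:hens}
Let $x\in E$, with residue field $\kappa$, and let $A=\cO_{X,x}^h$. Since $k$ is perfect, $A$ is the henselization of the local ring $A_0$ of $\kappa[\pi_1,\dots,\pi_d,y]$ at the origin, for a finite set of variables $y$. We may take $f=\prod\pi_l^{m_l}$. The ring $R_n$ is then ind-\'etale over $\kappa[y][P_n]$, where
\[P_n=\{(a,e)\in\N^d\times\N^n:\ m_le_i\leq a_l\text{ for all }l,i\}.\]
The ring $O_n=(1+J_n)^{-1}R_n$ is local, and $T_n=\Spec O_n[1/f]$.

\begin{prop}\label{prop:vanish}
For this $A$ we have $H^i(T_n,\nu^r_\Lambda)=0$ for all $i\geq1$ and $n\geq0$.
\begin{proof}
By d\'evissage it suffices to prove that $G(T_n)=0$. We first treat $A_0$ in place of $A$. Theorem \ref{thm:toric} applies to the complement in $T_n$ of the divisors $t_j=0$. Removing these one at a time is injective on $G$ by \eqref{eq:gysin}. Indeed, the residue map is split by pulling back along the projection and multiplying by $\dlog t_j$.

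For $A$ we use induction on $n$. The case $n=0$ follows from \eqref{eq:gysin}. Let $\alpha\in G(T_n)$ and $t=t_n$. Let $O$ be the analogue of $O_{n-1}$ for $A_0$, and $J=J_{n-1}O$. The ring $O_{n-1}$ is a filtered colimit of \'etale $O$-algebras $O'[1/c]$, with $O'$ finite and free over $O$. For a suitable such algebra, $\alpha$ is defined on
\[\{g\neq0\}\subset\A^1_{O'[1/cf]},\qquad g\in1+\sum_{j\geq1}J^jO'[1/c]\,t^j,\]
and by induction its restriction $\alpha(0)$ to $t=0$ vanishes.

As $O'$ may be singular, we use Rost's groups \cite{Ro} with coefficients in $K^M_*/p$. They agree with $G$ on smooth schemes. They have localization sequences, homotopy invariance, proper push-forward, and pull-back along flat maps and regular immersions, with the usual compatibilities.

For large $N$ we have $g(c^Nt)\in1+c\sum_{j\geq1}J^jO't^j$. The open set $V=\{g(c^Nt)\neq0\}$ of $\A^1_{O'[1/f]}$ then contains $\{c=0\}\times\A^1$. By homotopy invariance, the boundary of $\alpha(c^Nt)$ on this closed subset is determined by its restriction to $t=0$, so it vanishes. Hence $\alpha(c^Nt)$ extends to a class $\alpha'$ on $V$. Subtracting a constant class, we may assume that $\alpha'(0)=0$.

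Let $w_1,\dots,w_m$ be a basis of $O'$ over $O$, put $w=\sum s_jw_j$, and define
\[\beta={\rm Tr}_{O'[s]/O[s]}\ \alpha'(wt).\]
This class is defined where the norm of $g(c^Nwt)$ is invertible, and the norm lies in $1+\sum_{j\geq1}J^jO[s]t^j$. Now $O_{n-1}\otimes_OO'=O_{n-1}\times O''$. Substitute for $s$ the coordinates of $(c^{-N},0)$. The pull-back of $\beta$ to $T_n$ is
\[\alpha'(c^{-N}t)+{\rm Tr}_{O''}\,\alpha'(0)=\alpha.\]
This substitution factors through the tube of the local ring of $A_0[s]$ at a $\kappa$-rational point. There $\beta$ vanishes, by the first paragraph.
\end{proof}
\end{prop}

\section{The Artin--Schreier cokernel}\label{sec:AS}

\subsection{An exactness property}
For an $\F_p$-algebra $S$, let $\nu^r(S)$ and $\tn^r(S)$ be the kernel and the cokernel of
\[C^{-1}-1\colon\Omega^r_S\to\Omega^r_S/d\Omega^{r-1}_S.\]
We use two known results. The first is rigidity: $\tn^r(S)=\tn^r(S/I)$ for a henselian pair $(S,I)$ \cite[\S4]{CMM}. The second is that, for $S$ regular and local, $\nu^r(S)$ is generated by the symbols $\dlog u_1\cdots\dlog u_r$ with $u_j\in S^\times$ \cite[Theorem 1.2]{Mo}.

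\begin{prop}\label{prop:exact}
Let $S_\bullet$ be a simplicial object in local $\kappa$-algebras with residue field $\kappa$. Then $\tn^r(S_\bullet)$ is a resolution of $\tn^r(\pi_0S_\bullet)$.
\begin{proof}
Let $L_i(S_\bullet)=H_i\,\tn^r(Q_\bullet)$, where $Q_\bullet\to S_\bullet$ is a cofibrant resolution by polynomial $\kappa$-algebras, localized at the augmentation. These are the non-abelian derived functors of $\tn^r$. Since $\tn^r$ preserves reflexive coequalizers, $L_0(S_\bullet)=\tn^r(S)$ with $S=\pi_0S_\bullet$. It suffices to prove that $L_i=0$ for all $i>0$.

\textit{The case $i=1$.} Let $Q_m^h$ be the henselization of $Q_m$ along the kernel of $Q_m\to S$. The simplicial $Q_\bullet$-module $Q^h_\bullet/Q_\bullet$ has trivial derived tensor product with $S$, so it is acyclic. By flatness, $\Omega^j_{Q_\bullet}\to\Omega^j_{Q_\bullet^h}$ is a weak equivalence. The Cartier isomorphism and induction on $j$ give the same for closed and for exact forms. So the total homotopy fibre of $C^{-1}-1$ is the same for $Q_\bullet$ and $Q^h_\bullet$. By rigidity $\tn^r(Q_\bullet^h)$ is constant, and we get an exact sequence
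\[H_0\,\nu^r(Q_\bullet)\to H_0\,\nu^r(Q^h_\bullet)\to L_1(S_\bullet)\to0.\]
The middle group is generated by symbols. The class of a symbol depends only on the images of its entries in $S^\times$, and these lift to $Q_0^\times$. Hence $L_1=0$.

\textit{The case $i\geq2$.} Assume that $L_1=\dots=L_{i-1}=0$. Let $Q=Q_0$, and let $Q^{(\bullet)}$ be the homotopy \v Cech nerve of $Q\to S_\bullet$. There is a spectral sequence $E^1_{a,b}=L_b(Q^{(a)})\Rightarrow L_{a+b}(S_\bullet)$, and $L_i(Q)=0$. It therefore suffices to show that $H_i\,L_0(Q^{(\bullet)})=0$.

The ring $\pi_0Q^{(a)}$ is a nilpotent extension of the ordinary fibre product $Q^{[a]}=Q\times_S\dots\times_SQ$, so $L_0(Q^{(a)})=\tn^r(Q^{[a]})$. For $a\geq2$ write
\[Q^{[a]}=Q^{[a-1]}\times_QQ^{[1]}=Q\oplus I_1\oplus I_2,\qquad I_1I_2=0.\]
Both subrings $Q\oplus I_j$ consist of degenerate simplices. Modulo exact forms and forms coming from these subrings, every form is a sum of terms $x_0\,dx_1\cdots dx_r$ with $x_0\in I_1$ and $x_1\in I_2$. Such a term is killed by $C^{-1}$, since $x_0^px_1^{p-1}=0$, so it vanishes in $\tn^r$. The normalized complex of $\tn^r(Q^{[\bullet]})$ is thus zero in degrees $\geq2$.
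\end{proof}
\end{prop}

\subsection{Logarithmic forms on tubes}\label{sec:logforms}
We keep the notation of \ref{sec:hens}. Let $S$ be the localization of a polynomial ring $O_n[x]$ at the origin of its closed fibre. Let $\omega^\bullet_S\subset\Omega^\bullet_{S[1/f]}$ be the localization of the differential graded algebra
\[\bigoplus_{e\in\N^n}\ \bigoplus_{I\subset{\rm supp}(e)}f^{|e|}\,\omega_A^\bullet\,t^e\dlog t_I\ \otimes\ \Omega^\bullet_{\F_p[x]},
\qquad\dlog t_I:=\bigwedge_{i\in I}\dlog t_i.\]
The ring $S$ is ind-\'etale over $\kappa[y,x][P_n]$. The complex $\omega_S^\bullet$ is obtained, by flat base change along $p$-th powers, from a $P_n$-graded complex over that ring, which we call the \textit{graded model}. In weight $\chi=(a,e)$ the graded model is
\[\Omega^\bullet_{\kappa[y,x]}\otimes{\textstyle\bigwedge^\bullet}\langle\dlog\pi_1,\dots,\dlog\pi_d,\ \dlog t_i\ (e_i>0)\rangle,\]
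with differential $d+\dlog\chi\wedge(-)$. This is acyclic unless $p$ divides $\chi$. Hence we have a Cartier isomorphism
\begin{equation}\label{eq:cartier}
C^{-1}\colon\omega^j_S\xrightarrow{\ \sim\ }H^j(\omega_S^\bullet).
\end{equation}
In particular $\omega_S^j/d\omega_S^{j-1}$ embeds in $\Omega^j_{S[1/f]}/d\Omega^{j-1}_{S[1/f]}$. Let $\tn^r_{\log}(S)$ be the cokernel of $C^{-1}-1\colon\omega^r_S\to\omega^r_S/d\omega_S^{r-1}$.

For a face $\sigma$ of $P_n$, let $S_\sigma$ be the quotient of $S$ by the monomials outside $\sigma$. Let $I_\sigma\subset S_\sigma$ be generated by the monomials in the relative interior of $\sigma$.

\begin{lem}\label{lem:strata}
The group $\tn^r_{\log}(S)$ has a finite filtration, natural for local $O_n$-algebra maps. Its top quotient is $\bigoplus_j\tn^j(S_{\{0\}})\otimes\bigwedge^{r-j}\F_p^d$. The other graded pieces are finite sums of groups
\[\ker\bigl(\tn^j(S_\sigma)\to\tn^j(S_\sigma/I_\sigma)\bigr),\qquad\sigma\neq\{0\}.\]
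\begin{proof}
By passing to the colimit, we may assume that there are finitely many variables $x$. Filter $\omega_S^\bullet$ by the dimension of the smallest face containing the weight. Let $\Omega^\bullet_\sigma$ be the complex of forms on $S_\sigma$ with logarithmic poles along the whole toric boundary. The graded pieces are sums of complexes $I_\sigma\Omega_\sigma^\bullet\otimes\bigwedge^\bullet V_\sigma$, where $V_\sigma$ is a finite-dimensional $\F_p$-space of logarithmic differentials of monomials.

This filtration splits compatibly with $d$ and $C^{-1}$. Indeed, on the graded model the projectors onto the weights in $\sigma$ are semilinear over the ring endomorphisms that kill the monomials outside $\sigma$. These endomorphisms preserve $\kappa[\pi,y]$, so they extend to $A$ and to $S$, and the projectors extend with them.

It remains to treat one face $\sigma\neq\{0\}$. Put $I=I_\sigma$. Let $N'$ be the kernel in the statement, and let $N''$ be the cokernel of $C^{-1}-1\colon I\Omega^j_\sigma\to I\Omega^j_\sigma/d(I\Omega_\sigma^{j-1})$. By the same splitting, $N''$ is a direct summand of the corresponding cokernel for $\Omega^\bullet_\sigma$. The group $N'$ is generated by $I\Omega^j_{S_\sigma}$, so there is a natural map $N'\to N''$. We construct an inverse.

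The module $\Omega_\sigma^\bullet$ has a basis of products $\eta$ of logarithmic differentials of monomials and units. The operator $\Phi(\sum a_\eta\eta)=\sum a_\eta^p\eta$ lifts $C^{-1}$. The map $\Omega^j_{S_\sigma}\to\Omega^j_\sigma$ is bijective away from the zero locus of $I$. By the Artin--Rees lemma it is injective on $I^l\Omega^j_{S_\sigma}$ for large $l$, and the image of this submodule contains $I^{l+c}\Omega^j_\sigma$ for a fixed $c$. So a form $w\in\Omega^j_\sigma$ of high $I$-adic order has a well-defined class $[w]\in N'$. These classes generate $N'$, as one sees by iterating $C^{-1}$.

For forms of high order we have $[dw]=0$ and $[\Phi w]=[w]$. To see the second equality, take $w=a\dlog u_1\cdots\dlog u_j$ with units $u_i$. Then $\Phi w$ differs from $a^p\dlog u_1\cdots\dlog u_j$ by a form $d(a^pw')$. So we may define $\theta\colon I\Omega_\sigma^j\to N'$ by $\theta(w)=[\Phi^lw]$ for large $l$. This map kills the image of $1-\Phi$.

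It also kills $da\wedge\eta$ for $a\in I$. Indeed, let $a\in I^l$ with $l\geq1$. The form $da-(1-\Phi)\dlog(1+a)$ is exact and lies in $I^{l+1}\Omega^1_\sigma$. Since $d$ preserves weights on the graded model, it equals $db$ for some $b\in I^{l+1}$. So $\theta(da\wedge\eta)=\theta(db\wedge\eta)$. Repeating this, we may assume that $a$ has high order, and then the class is zero. Thus $\theta$ factors through $N''$. It is inverse to the natural map, since both groups are generated by forms of high order.
\end{proof}
\end{lem}

\begin{prop}\label{prop:AS}
The map $\tn^r_{\log}(A)\to\tn^r_{\log}(O_\bullet)$ to the cubical complex is a quasi-isomorphism.
\begin{proof}
Let $\kappa[J_n]$ be the polynomial ring on variables $x_j$, $j\in J_n$, subject to $x_0=0$. It maps to $R_n$ by $x_j\mapsto j$ and to $\kappa$ by $x_j\mapsto0$. Let $S_{n,m}$ be the localization of the term $R_n\otimes_\kappa\kappa[J_n]^{\otimes m}$ of the two-sided bar construction. It is cubical in $n$ and simplicial in $m$, and $\pi_0S_{n,\bullet}=A/f$.

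Fix $n$. The rings $\pi_0(S_{n,\bullet})_\sigma$, and their quotients by $I_\sigma$ for $\sigma\neq\{0\}$, are henselian with residue field $\kappa$. By Lemma \ref{lem:strata}, Proposition \ref{prop:exact} and rigidity, $\tn^r_{\log}(S_{n,\bullet})$ is a resolution of $\bigoplus_j\tn^j(\kappa)\otimes\bigwedge^{r-j}\F_p^d$. The same lemma identifies this group with $\tn^r_{\log}(A)$. So $\tn^r_{\log}(A)$ maps quasi-isomorphically to the total complex of $\tn^r_{\log}(S_{\bullet,\bullet})$.

Now fix $m$. The maps $S_{n,m}\to S_{n+1,m}$ given by $x_j\mapsto x_{t_{n+1}j}$ form a cubical homotopy between the identity and the retraction $x_j\mapsto0$ onto $O_\bullet$. So $\tn^r_{\log}(O_\bullet)$ also maps quasi-isomorphically to the total complex.
\end{proof}
\end{prop}

\section{Syntomic complexes with modulus}\label{sec:syn}

\subsection{The twisted Nygaard filtration}
Let $X=\Spec A$ have \'etale coordinates in which $E$ is a union of coordinate hyperplanes. We use the following facts about the logarithmic de Rham--Witt complex \cite{HK,Lo}. It is a $p$-torsion free subcomplex of $W\Omega_U^\bullet$, and
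\[W\omega^\bullet/(VW\omega^\bullet+dVW\omega^\bullet)=\omega^\bullet,\qquad d^{-1}(pW\omega^\bullet)=FW\omega^\bullet.\]
The coordinates determine a $p$-complete lift of $A$, with a Frobenius that raises them to the $p$-th power. Its logarithmic de Rham complex $\widetilde\omega^\bullet$ maps to $W\omega^\bullet$, compatibly with Frobenius, and the coordinates go to their Teichm\"uller lifts. Put $\cN^q\widetilde\omega^j=p^{\max(q-j,0)}\widetilde\omega^j$.

\begin{lem}\label{lem:nyg}
Let $g$ be a monomial in the coordinates defining $E$, with lift $\tilde g$, and let $q\geq0$.
\begin{enumerate}
\item The map $[g]W\omega^\bullet/p\to g\omega^\bullet$ is a quasi-isomorphism.
\item The map $\varphi_q$ identifies $[g]\cN^qW\omega^\bullet/[g]\cN^{q+1}W\omega^\bullet$ with $\tau_{\leq q}([g]^pW\omega^\bullet/p)$. The cohomology of this complex is $g\omega^j$ in each degree $j\leq q$.
\item The map $\tilde g\cN^q\widetilde\omega^\bullet\to[g]\cN^qW\omega^\bullet$ is a quasi-isomorphism modulo $p$.
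\end{enumerate}
\begin{proof}
We have $[g]Vx=V([g]^px)$ and $d([g]^px)=[g]^p(dx+p\dlog[g]\,x)$. So an element of $[g]^pW\omega^\bullet$ whose differential lies in $p[g]^pW\omega^\bullet$ belongs to $F([g]W\omega^\bullet)$.

The kernel in (1) consists of the classes $Vx+dVx'$ with $x,x'\in[g]^pW\omega^\bullet$. If such a class is closed, then $dx=FdVx\in p[g]^pW\omega^\bullet$. So $Vx\in p[g]W\omega^\bullet$, and the class is a boundary. This proves (1).

The isomorphism in (2) is clear in degrees $<q$, and in degree $q$ it is the observation above. The cohomology is given by (1) and the Cartier isomorphism. Part (3) follows from (1) and (2) by induction on $q$, since $\tilde g\cN^q\widetilde\omega^\bullet/\tilde g\cN^{q+1}\widetilde\omega^\bullet=\bigoplus_{j\leq q}g\omega^j[-j]$.
\end{proof}
\end{lem}

In degrees $>r$ the map $\varphi_r-1$ is congruent to $-1$ modulo $p$. So the truncation at degree $r$ in \eqref{eq:syn} does not change the homotopy fibre modulo $p$, and by Lemma \ref{lem:nyg}(3) we may compute this fibre with the lift. For the lift we have the following description, which is immediate from the definitions.

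\begin{itemize}
\item[(N)] The complex $\cN^r\widetilde\omega^{\leq r}/p$ is $\bigoplus_{j\leq r}\omega^j[-j]$, with zero differential. On cohomology, $\varphi_r-1$ induces $C^{-1}\colon\omega^j\to H^j(\omega^\bullet)$ for $j<r$, and $C^{-1}-1\colon\omega^r\to\omega^r/d\omega^{r-1}$ for $j=r$.
\end{itemize}

\subsection{The comparison theorem}
Let $\cS_X$ be the complex \eqref{eq:syn} with $[f]$ replaced by $1$ and with the same $E$. For an essentially smooth affine scheme $Y$, let $\cS(Y)$ be the analogous complex made from $W\Omega_Y^\bullet$. By \cite[I.5.7]{Il} and \cite[\S8.1]{BMS},
\begin{equation}\label{eq:classical}
\cS(Y)\otimes\Lambda\simeq R\Gamma_{\text{\'et}}(Y,\nu^r_\Lambda)[-r].
\end{equation}
Modulo $p$, projecting the terms of degree $r$ identifies this with the homotopy fibre of $C^{-1}-1\colon\Omega^r_Y\to\Omega^r_Y/d\Omega_Y^{r-1}$, shifted by $-r$.

We now define a syntomic complex for the tube. Inside $W\omega_A^\bullet\otimes\Omega^\bullet_{\Z[t_1,\dots,t_n]}$ put
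\[\cN^q\cB_n=\bigoplus_{e\in\N^n}\ \bigoplus_{I\subset{\rm supp}(e)}[f]^{|e|}\,\cN^{q-|I|}W\omega_A^\bullet\ t^e\dlog t_I,\qquad\cB_n=\cN^0\cB_n,\]
where $|I|$ is the cardinality of $I$. This is a cubical filtered differential graded algebra. We let Frobenius act by $t_i\mapsto t_i^p$, which defines $\varphi_r\colon\cN^r\cB_n\to\cB_n$. The ring $\cB_n^0$ surjects onto $R_n$, and the kernel has square zero modulo $p$.

Let $\cA_n$ be the localization of $\cB_n$ at the inverse image of $1+J_n$. This multiplicative set is stable under Frobenius and under the cubical maps. Put
\[\cS_n=\hofib\bigl(\varphi_r-1\colon\cN^r\cA_n^{\leq r}\to\cA_n^{\leq r}\bigr).\]
There are natural maps $\cS_X\to\cS_n\to\cS(T_n)$, the second given by $t_i\mapsto[t_i]$. None of this depends on the coordinates or on $f$.

\begin{lem}\label{lem:contract}
There is a canonical isomorphism $\cS(r)_{X|D}\simeq\hofib(\cS_X\to\cS_\bullet)$.
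\begin{proof}
Projection to the summand $e=0$, taken modulo $[f]$, defines cubical surjections
\[\cN^q\cA_n\to\cN^qW\omega_A^\bullet/[f]\cN^qW\omega_A^\bullet\]
with constant target. Multiplication by $t_{n+1}$ maps the kernel for $n$ into the kernel for $n+1$. It contracts the cubical complex of kernels in each de Rham degree. Only the degrees $0,\dots,r$ occur in $\cS_n$, so $\cS_\bullet\to\cS_X/\cS(r)_{X|D}$ is a quasi-isomorphism.
\end{proof}
\end{lem}

\begin{lem}\label{lem:synn}
On the stalk at a point of $E$, the complex $\cS_n/p$ has cohomology only in degrees $r$ and $r+1$, and $H^{r+1}(\cS_n/p)=\tn^r_{\log}(O_n)$. Moreover
\[\tau_{\leq r}(\cS_n\otimes\Lambda)\xrightarrow{\ \sim\ }\tau_{\leq r}(\cS(T_n)\otimes\Lambda)=\nu^r_\Lambda(T_n)[-r].\]
The same holds for $\cS_X$, with $A$ and $U$ in place of $O_n$ and $T_n$.
\begin{proof}
Repeat the construction of $\cA_n$ with $\widetilde\omega^\bullet$ in place of $W\omega^\bullet$. By Lemma \ref{lem:nyg}(3) this does not change $\cS_n/p$. The localization causes no difficulty, since the differentials modulo $p$ are linear over $p$-th powers. The new complex reduces modulo $p$ to $\omega^\bullet_{O_n}$, and (N) applies to it. By \eqref{eq:cartier} we get
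\[\cS_n/p\simeq\hofib\bigl(C^{-1}-1\colon\omega^r_{O_n}\to\omega^r_{O_n}/d\omega^{r-1}_{O_n}\bigr)[-r].\]

For the second assertion it suffices, by d\'evissage, to show that the cone of $\cS_n/p\to\cS(T_n)/p$ has no cohomology in degree $r$. So let $w\in\Omega^r_{T_n}$ and $w'\in\omega^r_{O_n}$ satisfy $C^{-1}w=w+w'$ modulo exact forms. We must show that $w\in\omega^r_{O_n}$.

The graded model shows that $\omega^r_{O_n}$ consists of the forms on $T_n$ with at most logarithmic poles along each component of $\{f=0\}$ in the normal scheme $\Spec O_n$. Let $a\geq0$ be the order of the pole of $w$ along one of these components, measured against logarithmic forms. The form $w+w'$ is closed and $C(w+w')=w$. The Cartier operator divides this order by at least $p$. Hence $a\leq a/p$ and $a=0$.

The argument for $\cS_X$ is the case $n=0$.
\end{proof}
\end{lem}

\begin{thm}\label{thm:main}
Let $X$ be smooth over $k$, and let $D$ be an effective divisor with strict normal crossing support. For $r\geq0$ and $\Lambda=\Z/p^s$ or $\Q_p/\Z_p$, there is a canonical isomorphism
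\[\Z(r)_{X|D}\otimes\Lambda\simeq\tau_{\leq r}(\cS(r)_{X|D}\otimes\Lambda)\]
in $D(X_{\rm Nis})$. It is compatible with increasing the multiplicities of $D$. The truncation has no effect on the stalks at points of $D$, nor after \'etale sheafification.
\begin{proof}
We work with presheaves on the affine \'etale $X$-schemes that admit coordinates as above; these form a basis of the site. Put $\mathcal T=\hofib(\nu^r_\Lambda(U)\to\nu^r_\Lambda(T_\bullet))[-r]$. By Corollary \ref{cor:tubes} and Proposition \ref{prop:vanish}, the map $\mathcal T\to\Z(r)_{X|D}\otimes\Lambda$ is a quasi-isomorphism on all stalks. Here we use that $U=T_0$ at a point of $E$, while at a point of $U$ the tubes are empty.

By Lemmas \ref{lem:contract} and \ref{lem:synn}, truncation gives a morphism
\[\mathcal T\simeq\hofib\bigl(\tau_{\leq r}(\cS_X\otimes\Lambda)\to\tau_{\leq r}(\cS_\bullet\otimes\Lambda)\bigr)\longrightarrow\cS(r)_{X|D}\otimes\Lambda,\]
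where $\tau_{\leq r}$ is applied to each $\cS_n$ separately. At a point of $U$ we have $\cS_\bullet=0$. By \eqref{eq:classical} the morphism then identifies $\mathcal T$ with the truncation, and the remaining cohomology vanishes \'etale locally.

Consider a point of $E$. For $\Lambda=\Z/p$ the cone is
\[\hofib\bigl(\tn^r_{\log}(A)\to\tn^r_{\log}(O_\bullet)\bigr)[-r-1],\]
which vanishes by Proposition \ref{prop:AS}. The general case follows by d\'evissage, since the coefficient sequences for $\nu^r_\Lambda(T_n)$ are exact by Proposition \ref{prop:vanish}. Finally, the stalk of $\mathcal T$ lies in degrees $\leq r$, because $U=T_0$.

Increasing the multiplicities replaces $R_n$ and $\cB_n$ by subalgebras, and all the maps used are natural for these inclusions.
\end{proof}
\end{thm}

\subsection{Consequences}\label{sec:conseq}

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
(1) Apply (N) after multiplying by $\tilde f$. Only the weights divisible by $p$ contribute to de Rham cohomology, so the Cartier isomorphism gives
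\[\cH^j(\omega^\bullet(-D))\cong\omega^j(-\lceil D/p\rceil).\]
For $j<r$, the map induced by $\varphi_r-1$ on $\cH^j$ is then the inclusion of $\omega^j(-D)$, with cokernel $\gamma^j$. For $j=r$ its kernel is $\Omega^r_{X|D,\log}$. The long exact sequence of \eqref{eq:syn} and Theorem \ref{thm:main} give the claim.

(2) Let $\cK$ be the cone. Its cohomology sheaves are $p$-primary torsion, by Miyazaki's theorem that the homology of $z^r(X|D,\bullet)/z^r(X|D',\bullet)$ is $p$-primary torsion when $D\leq D'$ have the same support \cite{Mi}. So $\cK\simeq\cK\otimes\Q_p/\Z_p[-1]$.

The parts removed by the truncation in Theorem \ref{thm:main} are the same for $D$ and $D'$, since they have zero stalks along $E$. Hence $\cK\otimes\Q_p/\Z_p\simeq\cK'\otimes\Q_p/\Z_p$, where $\cK'=\cS(r)_{X|D}/\cS(r)_{X|D'}$ and the tensor products are derived. Let $f'$ be an equation of $D'$. As $D'\leq pD$, the map $\varphi_r$ vanishes on this quotient. Therefore
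\[\cK'\simeq\hofib\Bigl([f']W\omega^\bullet/[f']\cN^rW\omega^\bullet\longrightarrow[f]W\omega^\bullet/[f]\cN^rW\omega^\bullet\Bigr).\]
This complex is killed by $p^r$, so $\cK\simeq\cK'$. Now apply Lemma \ref{lem:nyg}(2) for $q=0,\dots,r-1$.

(3) Pass from $E$ to $D$ by steps as in (2). The cone $\cK$ of $\Z(r)_{X|D}\to\Z(r)_{X|E}$ is then an iterated extension of shifted coherent sheaves. Its hypercohomology groups are finite and almost all zero, and the alternating product of their orders is $q^{-\chi}$. Finally, $|H^i(X,\cK)|=|\coker\rho^i|\cdot|\ker\rho^{i+1}|$.
\end{proof}

\begin{cor}\label{cor:torsion}
If $D$ is not reduced, then $\cH^2(\Z(2)_{X|D})$ has non-zero $p$-torsion. In particular, the cycle map $\cH^2(\Z(2)_{X|D})\to\cK^M_{2,X|D}$ of \cite{RS} is not injective.
\begin{proof}
Let $\cK$ be the cone of $\Z(2)_{X|D}\to\Z(2)_{X|E}$. By Theorem \ref{thm:intro2}, its cohomology has bounded exponent and lies in degrees $\geq1$, and $\Z/p(2)_{X|E}$ is concentrated in degree $2$. So
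\[\cH^1(\cK)[p]=\cH^0(\cK/p)\cong\cH^1(\Z/p(2)_{X|D})=\gamma^0\neq0.\]
The sheaf $\cH^1(\Z(2)_{X|E})$ is $p$-divisible, so it maps to zero in $\cH^1(\cK)$. Hence $\cH^1(\cK)$ embeds in $\cH^2(\Z(2)_{X|D})$. On the other hand $\cK^M_{2,X|D}\subset\cK^M_{2,X}$ has no $p$-torsion \cite{GL}.
\end{proof}
\end{cor}

\subsection{Representability}
Recall from \cite{Bi} that a modulus datum $M=(\ol M;\partial M,D_M)$ consists of a smooth quasi-projective scheme and two divisors such that $E_M=\partial M+(D_M)_{\rm red}$ has strict normal crossings. A morphism $u\colon M\to N$ satisfies $u^{-1}(\partial N)\subset\partial M$ and $u^*D_N\geq D_M$. Binda's representability theorem \cite[Theorem 1.2]{Bi} concerns a pointed simplicial presheaf $\mathcal X$ on modulus data that is Nisnevich excisive and invariant under tensoring with $\ol\square=(\P^1;\infty,\emptyset)$. It states that $\pi_n\mathcal X(M)\cong[S^n\wedge M_+,\mathcal X]_{\MHp}$.

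\begin{thm}\label{thm:rep}
For all $i$ and $r\geq0$ there is a pointed motivic space with modulus $K(\Lambda(r),i)$ such that, for every modulus datum of the form $(X;\emptyset,D)$,
\[H^i_{\text{\'et}}(X,\Z(r)_{X|D}\otimes\Lambda)\cong[(X;\emptyset,D)_+,K(\Lambda(r),i)]_{\MHp}.\]
\begin{proof}
Define $\cS(r)_M$ by \eqref{eq:syn}, with logarithmic poles along $E_M$ and with an equation $f_M$ of $D_M$. We check that this is functorial. Let $u\colon M\to N$ be a morphism, and write $u^*f_N=f_Mh$. For $w\in W\omega_N^j$, the form $u^*w$ has logarithmic poles at the generic points of $u^{-1}(E_N)$. Those not lying on $E_M$ are zeros of $h$, so $[h]u^*w$ is regular there. The sheaves $W_s\omega^j_M$ are iterated extensions of locally free modules, so sections extend across codimension two. Hence $[h]u^*w\in W\omega_M^j$. The formula $[h]Vw=V([h]^pw)$ shows that the Nygaard filtrations are respected as well.

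The presheaf $M\mapsto R\Gamma_{\text{\'et}}(\ol M,\cS(r)_M\otimes\Lambda)$ is Nisnevich excisive. By Lemma \ref{lem:nyg}, $\cS(r)_M/p$ is naturally an iterated extension of shifts of the sheaves $\omega^j_M(-D_M)$. Their cohomology is $\ol\square$-invariant, because $R\Gamma(\P^1,\cO)=k$ and $R\Gamma(\P^1,\Omega^1(\log\infty))=0$. So the presheaf is $\ol\square$-invariant.

Take a strictly functorial model of it, shift by $i$, truncate to degrees $\leq0$, and apply the Dold--Kan correspondence. Binda's theorem applies to the resulting space, and Theorem \ref{thm:main} identifies its set of components on $(X;\emptyset,D)$.
\end{proof}
\end{thm}

\end{document}
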